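\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\Ub}{\bar U}
\newcommand{\Vo}{\mathring V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Periodic waves under unbounded phase modulations]
{Nonlinear Stability of Periodic Traveling Waves in the FitzHugh-Nagumo Equation under Unbounded Phase Modulations}
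\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Wang, Wu and Yu proved that the large-period waves which bifurcate from the heteroclinic loop of the FitzHugh-Nagumo equation are stable against smooth localized perturbations. We prove stability for every bounded initial state that is locally close, uniformly in space, to translates of the wave. The state need not be continuous, its phase may be unbounded, and its wavenumbers at $\pm\infty$ may differ. First, for general reaction-diffusion systems, we derive a scalar equation for the phase. Second, we show by a two-point estimate that the modulated perturbation at time $t$ is bounded by the average slope of the initial phase at the scale $\sqrt t$, as for the heat equation. This identifies the nearby states that are attracted to the wave, and justifies the Whitham equation for all times. Finally, we verify the hypotheses for the FitzHugh-Nagumo equation and for parabolic systems. This answers a question of Alexopoulos and de Rijk on wavenumber offsets.
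\end{abstract}

\maketitle

\section{Introduction}

The FitzHugh-Nagumo (FHN) equation is a standard model of an excitable medium. In a frame moving with speed $c\neq0$ it reads
\begin{equation}\label{FHN}
\begin{aligned}
u_t&=u_{xx}-cu_x+f(u)-w,\\
w_t&=-cw_x+\epsilon(u-\gamma w),
\end{aligned}
\end{equation}
with $f(u)=u(1-u)(u-a)$, $0<a<\frac12$ and $\epsilon,\gamma>0$. For small $\epsilon$ and suitable $(\gamma,c)$, a front and a back form a heteroclinic loop \cite{Deng}. Periodic waves of arbitrarily large period bifurcate from this loop.

Let $U=(u,w)^t$, let $\Ub$ be a steady state of \eqref{FHN} with minimal period $T$, and let $\ml$ be the linearization about $\Ub$ on $L^2(\R)$. We ask what happens to a state which looks like a translate of $\Ub$ near every point, when the translate may drift without bound along the line. Closeness of this kind is measured by
\[
\Delta(U):=\sup_{x\in\R}\,\inf_{s\in\R}\,\sup_{y\in I}|U(x+y)-\Ub(s+y)|,\qquad I:=[-T-2,T+2].
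\]

\medskip
\paragraph{\bf Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and $\langle g\rangle$ for the mean of a periodic function $g$. Bounded functions are Borel and defined everywhere, and solutions are bounded mild solutions. Constants $C$, including those implied by $\lesssim$ and $\simeq$, depend only on the equation and on $\Ub$. Further dependence is shown by a subscript.

\subsection{Diffusive spectral stability}
The Bloch operators $\ml_\xi=e^{-i\xi x}\ml e^{i\xi x}$, $|\xi|\le\pi/T$, act on $L^2_{per}(0,T)$. We use the customary notion of spectral stability.

\begin{definition}\label{def}
The wave $\Ub$ is diffusively spectrally stable if
\begin{enumerate}[(1).]
\item $\sigma(\ml)\subset\{\Re\lambda<0\}\cup\{0\}$;
\item $\Re\sigma(\ml_\xi)\le-\theta\xi^2$ for some $\theta>0$ and all $|\xi|\le\pi/T$;
\item $0$ is an algebraically simple eigenvalue of $\ml_0$.
\end{enumerate}
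\end{definition}

By \cite[Theorem 3.1 and Lemma 3.3]{LWWY}, for each $a\in(0,\frac12)$ and each small $\epsilon$, the waves constructed there near the heteroclinic loop have this property once their period is large. We use this result only to know that our theorem applies to these waves.

A diffusively spectrally stable wave belongs to a smooth family of solutions
\[
\Phi\big((1+k)x+\omega(k)t;k\big),\qquad |k|\ll1,
\]
where $\Phi(\cdot;k)$ is $T$-periodic, $\Phi(\cdot;0)=\Ub$ and $\omega(0)=0$; see Section \ref{Sex}. The function $\omega$ is the nonlinear dispersion relation.

\subsection{Nonlinear stability}
Li, Wang, Wu and Yu \cite[Theorem 1.2]{LWWY} treat perturbations in $H^5\times H^4$ that are small in $L^1\cap H^4$. They obtain decay in $L^2$ at the rate $t^{-1/4}$, and at the rate $t^{-3/4}$ after a phase modulation in the sense of \cite{DSSS}. A related result is \cite[Theorem 2.3]{ACdS1}. Localization was removed by de Rijk \cite{dR} for parabolic systems and by Alexopoulos and de Rijk \cite{AdR1} for the FHN equation. In \cite{AdR1} the perturbation is small in $L^\infty$ and bounded in $C^3_{ub}\times C^2_{ub}$, and the group velocity is nonzero.

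For parabolic systems, initial phase modulations $\varphi_0$ with $\varphi_0'\in L^1$ were treated in \cite{IS,JNRZ,SSSU}. The strongest result that we know of is \cite{AdR2}. It allows any bounded $\varphi_0$ for which $\|\varphi_0'\|_\infty$ lies below a threshold depending on $\|\varphi_0\|_\infty$. All these results exclude a change of the wavenumber at infinity, and stability under such offsets is stated as an open question in \cite[Remark 1.1]{AdR2}.

We consider initial data
\[
U_0=\Ub(\cdot+\varphi_0)+V_0,
\]
with $V_0$ bounded and $\varphi_0:\R\to\R$ Borel. Their size is measured by
\[
\Theta(r):=\|V_0\|_\infty+\sup_{|x-y|\le r}|\varphi_0(x)-\varphi_0(y)|,\qquad
E(t):=\frac{\Theta(\sqrt{1+t})}{\sqrt{1+t}},\qquad E_0:=E(0).
\]
Subadditivity gives $E(t)\le2E(s)$ for $s\le t$. Given a phase $\varphi(t,x)$, the perturbations without and with wavenumber correction are
\[
V:=U-\Ub(\cdot+\varphi),\qquad \Vo:=U-\Phi(\cdot+\varphi;\varphi_x).
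\]

\begin{theorem}\label{main}
Let $\Ub$ be a diffusively spectrally stable wave of \eqref{FHN}. There exist $M,\varepsilon_0>0$ with the following property. If $E_0<\varepsilon_0$, the solution with $U(0)=U_0$ is global, and there is a phase $\varphi\in C^1([0,\infty)\times\R)$, smooth in $x$, such that $\|\varphi(0)-\varphi_0\|_\infty\le ME_0$ and the following hold for all $t\ge0$.
\begin{enumerate}[(i).]
\item $\|V(t)\|_\infty+\|\varphi_x(t)\|_\infty+\|\varphi_t(t)\|_\infty\le ME(t)$.
\item $\|\Vo(t)\|_\infty+\|\varphi_{xx}(t)\|_\infty\le ME(t)\big(E(t)+(1+t)^{-1/2}\big)$.
\item If $\varphi_0$ is bounded, then $\|U(t)-\Ub\|_\infty+\|\varphi(t)\|_\infty\le M(\|\varphi_0\|_\infty+\|V_0\|_\infty)$.
\item If $\varphi_0$ is $\varepsilon_0$-Lipschitz and $\varphi^*$ is the viscosity solution of $\varphi^*_t=\omega(\varphi^*_x)$ with $\varphi^*(0)=\varphi_0$, then
\[
\|\varphi(t)-\varphi^*(t)\|_\infty\le ME_0\sqrt{1+t}.
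\]
\item If $\varphi_0=0$ and $E_1:=\|V_0\|_1+\|V_0\|_2$ is finite, of any size, then
\begin{align*}
\|U(t)-\Ub\|_2+\|\varphi(t)\|_2&\le ME_1(1+t)^{-1/4},\\
\|V(t)\|_2+\|\varphi_x(t)\|_{H^3}+\|\varphi_t(t)\|_{H^2}&\le ME_1(1+t)^{-3/4},\\
\|\Vo(t)\|_2&\le ME_1(1+t)^{-5/4}.
\end{align*}
\end{enumerate}
\end{theorem}

Part (i) gives Lyapunov stability with respect to $\Delta$ and decides which nearby states converge to the wave.

\begin{cor}\label{basin}
If $\Delta(U_0)$ is small enough, then $\Delta(U(t))\lesssim\Delta(U_0)$ for all $t\ge0$. For data as in Theorem \ref{main}, with $\kappa:=\lim_{r\to\infty}\Theta(r)/r$,
\[
\kappa\lesssim\liminf_{t\to\infty}\Delta(U(t))\le\limsup_{t\to\infty}\Delta(U(t))\lesssim\kappa.
\]
In particular, $\Delta(U(t))\to0$ if and only if $\Theta(r)=o(r)$.
\end{cor}

The bound (i) is optimal as a function of $t$ and $\Theta(\sqrt{1+t})$, since both sides are comparable to $|k|$ for the exact wave with $\varphi_0=kx$. If $\Theta(r)=O(r^\alpha)$ with $0\le\alpha<1$, it gives the rate $t^{-(1-\alpha)/2}$. For bounded $\varphi_0$, the threshold $\varepsilon_0$ does not depend on $\|\varphi_0\|_\infty$, and (ii) gives the rate $t^{-1}$ in place of the rate $t^{-1}\log t$ in \cite{AdR1,AdR2,dR}.

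For a wavenumber offset, $\varphi_0(x)=k_\pm x$ for $\pm x\ge0$, part (i) gives stability. By (iv), the rescaled wavenumber $\varphi_x(t,t\,\cdot)$ then converges weakly-$*$ to the entropy solution of the Riemann problem for the Whitham equation $k_t=\omega(k)_x$, whether or not it contains shocks. Part (v) contains the estimates of \cite[Theorem 1.2]{LWWY}; see Remark \ref{recover}.

The constants depend on the wave, and we do not prove that they are uniform as $T\to\infty$. For bounded phases, \cite{AdR1,AdR2,dR} approximate $\varphi$ by a viscous Hamilton-Jacobi equation more accurately than (iv) does.

\subsection{Outline of paper and sketch of proofs}
Section \ref{Sgen} proves these results for general systems under three hypotheses, which are verified in Section \ref{Sex}. Appendix \ref{App} constructs the phase.

\subsubsection{\bf The phase equation}
We define $\varphi(t,x)$ by fitting an exact wave to $U(t)$ on the window $x+I$. The error $h(t,x)$ of this fit is called the defect. No change of coordinates is made, so no derivatives are lost. The phase satisfies
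\[
\varphi_t=\omega(\varphi_x)+d(\varphi_x)\varphi_{xx}+\partial_xO(h)+O(h^2).
\]
After a long but fixed time, $h^2$ is at most a small multiple of a local average of $|\varphi_x-p|^2+h^2$, for any small slope $p$.

\subsubsection{\bf Nonlinear stability}
In general nothing decays, so the errors cannot be summed in a Duhamel formula. For scalar parabolic equations, gradient bounds of the type (i) follow from the maximum principle for $\varphi(t,x)-\varphi(t,y)-\Omega(t,x-y)$. This is Kruzhkov's doubling of variables, in the form given by Andrews and Clutterbuck \cite{AC}. Our equation has no maximum principle, so we integrate an exponential of this quantity instead. As with the Cole-Hopf transform in \cite{dR}, the exponential takes care of the quadratic terms. Here it also produces enough dissipation to absorb the defect. The price is a loss of order $\log L$ over a time interval of length $L$. Diffusion reduces a loss made at distance $L$ from the final time by the factor $L^{-1/2}$, so the losses are summable over dyadic intervals.

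\section{General case: modulational stability of periodic waves}\label{Sgen}

\subsection{Hypotheses and semigroup estimates}
Consider
\begin{equation}\label{RD}
U_t=DU_{xx}-cU_x+F(U),\qquad U\in\R^n,
\end{equation}
where $D\ge0$ is diagonal and $F$ is smooth. Let $\Ub$ be a nonconstant steady state with minimal period $T$.

\medskip
\textbf{Hypothesis (H1).} {\it For small $k$ there are smooth functions $\omega(k)$, $\Phi(y;k)$ and $\Psi(y;k)$, the last two $T$-periodic in $y$, with $\omega(0)=0$, $\Phi(\cdot;0)=\Ub$, $\langle\Psi\cdot\Phi_y\rangle=1$ and $\langle\Psi\cdot\Phi_k\rangle=0$. Setting
\[
W_{s,k}(y):=\Phi(s+(1+k)y;k),\qquad Y_{s,k}(y):=\Psi(s+(1+k)y;k),
\]
the function $W=W_{s+\omega(k)t,k}$ solves \eqref{RD}, and $Y=Y_{s+\omega(k)t,k}$ solves the adjoint equation $-Y_t=DY_{yy}+cY_y+F'(W)^tY$.}

\medskip
\textbf{Hypothesis (H2).} {\it There are $\theta>0$ and $\xi_1\in(0,\pi/T)$ such that, for $|\xi|\le\xi_1$, the operator $\ml_\xi$ has a simple eigenvalue $\lambda_c(\xi)$ with eigenfunction $Q_\xi$ and spectral projection $\Pi(\xi)$, all analytic in $\xi$, with $Q_0=\Ub'$, $\langle\Psi(\cdot;0)\cdot Q_\xi\rangle=1$ and $\Re\lambda_c(\xi)\le-\theta\xi^2$. With $\Pi(\xi):=0$ for $|\xi|>\xi_1$,
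\[
\|e^{\ml_\xi t}(1-\Pi(\xi))\|\lesssim e^{-\theta t},\qquad |\xi|\le\pi/T,\quad t\ge0.
\]}

\textbf{Hypothesis (H3).} {\it There is $\beta\in(0,1)$ such that the difference $Z$ of any two solutions bounded by $\|\Ub\|_\infty+1$ for $0\le t\le1$ satisfies
\[
|Z(1,x+c)|\le\beta|Z(0,x)|+C\|e^{-|\cdot-x|}Z(0)\|_2,\qquad x\in\R.
\]}

\begin{theorem}\label{general}
Under (H1)--(H3), the conclusions of Theorem \ref{main} and Corollary \ref{basin} hold for \eqref{RD}.
\end{theorem}

The solutions that we construct stay in the ball of radius $\|\Ub\|_\infty+1$. We may therefore cut off $F$ outside this ball, so that all its derivatives are bounded and all solutions are global.

The difference $Z$ of two solutions satisfies $Z_t=DZ_{xx}-cZ_x+\mathcal MZ$ with a uniformly bounded matrix $\mathcal M(t,x)$, and so does any solution of a linearized equation. The kernels of $e^{t(D\partial_x^2-c\partial_x)}$ are Gaussians or Dirac masses, and they integrate $e^{|x|}$ to at most $2e^{Ct}$. Gronwall's inequality thus gives
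\begin{equation}\label{weight}
\|\rho Z(t)\|_q\le Ce^{Ct}\|\rho Z(0)\|_q\qquad\text{if }|(\log\rho)'|\le1,\quad 1\le q\le\infty.
\end{equation}

We also need the standard expansion (cf.\ \cite[Section 4.2]{DSSS})
\begin{equation}\label{Q}
Q_\xi=\Ub'+i\xi\,\Phi_k(\cdot;0)+O(\xi^2).
\end{equation}
To check it, differentiate the family in (H1) and the identity $\ml(e^{i\xi x}Q_\xi)=\lambda_ce^{i\xi x}Q_\xi$. This gives $\ml(x\Ub'+\Phi_k)=\omega'(0)\Ub'$ and $\ml(ix\Ub'+\partial_\xi Q_0)=\lambda_c'(0)\Ub'$. By simplicity, $\partial_\xi Q_0-i\Phi_k$ is a multiple of $\Ub'$, and the normalizations force it to vanish.

The next lemma says that the linear flow approaches the tangent plane of the family of waves on every window.

\begin{lemma}\label{linear}
Let $\mathcal T=\operatorname{span}\{\Ub',\,x\Ub'+\Phi_k(\cdot;0)\}$. For $\vartheta\in H^1(\R)$, $v\in L^2(\R)$, $s\in\R$ and $t\ge1$,
\[
\dist_{L^2(s+I)}\big(e^{\ml t}(\Ub'\vartheta+v),\mathcal T\big)\lesssim t^{-3/4}\big(\|\vartheta'\|_2+\|v\|_2\big).
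\]
\end{lemma}

\begin{proof}
Moving the high frequencies of $\vartheta$ into $v$, we may assume that $\hat\vartheta$ is supported in $[-\xi_1,\xi_1]$. The Bloch transform of $\Ub'\vartheta+v$ is then $\hat\vartheta(\xi)\Ub'+\check v(\xi)$. Since $\|(1-\Pi(\xi))\Ub'\|\lesssim|\xi|$, Parseval's identity and (H2) show that
\[
e^{\ml t}(\Ub'\vartheta+v)=\int_{-\xi_1}^{\xi_1}e^{\lambda_c(\xi)t}\alpha(\xi)\,e^{i\xi x}Q_\xi\,d\xi+O_{L^2(\R)}\big(e^{-\theta t}(\|\vartheta'\|_2+\|v\|_2)\big),
\]
with $|\alpha(\xi)|\lesssim|\hat\vartheta(\xi)|+\|\check v(\xi)\|$. By \eqref{Q}, the function $e^{i\xi(x-s)}Q_\xi$ lies within $C\xi^2$ of the complexification of $\mathcal T$ in $L^2(s+I)$. Finally,
\[
\int\xi^2e^{-\theta\xi^2t}|\alpha|\,d\xi\le\|\xi e^{-\theta\xi^2t}\|_2\,\|\xi\alpha\|_2\lesssim t^{-3/4}(\|\vartheta'\|_2+\|v\|_2).\qedhere
\]
\end{proof}

\subsection{The phase and the defect}

\begin{prop}\label{phase}
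There are a neighborhood $\mathcal O$ of $\{W_{s,0}:s\in\R\}$ in $L^1(I)$, a Lipschitz map $(S,K):\mathcal O\to(\R/T\Z)\times\R$ which sends each $W_{s,k}\in\mathcal O$ to $(s,k)$, and a smooth function $d$ with $d_0:=d(0)>0$, such that the following holds.

Let $U$ be a solution with $U(t,x+\cdot)\in\mathcal O$ for all $x\in\R$ and all $t$ in some interval. Evaluate $S$ and $K$ at $U(t,x+\cdot)$, let $x+\varphi(t,x)$ be a continuous real lift of $S$, and set
\[
h(t,x):=\|U(t,x+\cdot)-W_{S,K}\|_{L^2(I)}.
\]
Then $\varphi$ is $C^1$, both $\varphi$ and $\varphi_t$ are smooth in $x$, and
\begin{equation}\label{eqphi}
\varphi_t=\omega(\varphi_x)+d(\varphi_x)\varphi_{xx}+A_x+B,
\end{equation}
where, pointwise and for $0\le j\le3$,
\begin{equation}\label{AB}
|\varphi_x-K|+|\partial_x^{j+2}\varphi|+|\partial_x^jA|\lesssim h,\qquad|\partial_x^jB|\lesssim h^2.
\end{equation}
\end{prop}

The proof is given in Appendix \ref{App}. From now on $\varphi$ denotes this phase, and
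\[
g_p:=\big(|\varphi_x-p|^2+h^2\big)^{1/2},\qquad \nu(t):=\|g_0(t)\|_\infty,\qquad N(t):=\|V(t)\|_\infty+\|\varphi_x(t)\|_\infty.
\]
Since $(S,K)$ is Lipschitz and exact on waves, we have for all $s$ and all small $p$
\begin{equation}\label{fit}
\dist\big(x+\varphi(t,x)-s,T\Z\big)+g_p(t,x)\lesssim\|U(t,x+\cdot)-W_{s,p}\|_{L^2(I)}.
\end{equation}
In particular $\nu(t)\lesssim N(t)\simeq\Delta(U(t))$. Also $|\varphi_t|\lesssim g_0$ by \eqref{eqphi}. For $|y|\le1$, the bounds on $\varphi_x-K$ and $\varphi_{xx}$ give
\[
|\Vo(x+y)|\le|U(x+y)-W_{S,K}(y)|+Ch(x)+C\int_{x-1}^{x+1}h.
\]
Squaring and integrating in $y$ and $x$, we obtain
\begin{equation}\label{Vh}
\|\rho\Vo\|_2\lesssim\|\rho h\|_2\qquad\text{if }|(\log\rho)'|\le1.
\end{equation}

\begin{lemma}\label{local}
For each $\tau\ge1$ there is $\delta_\tau>0$ such that, if $\varphi(t)$ is defined and $N(t)\le\delta_\tau$, the following hold.
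\begin{enumerate}[(i).]
\item The phase extends to $[t,t+\tau]$, and $N\le C_\tau N(t)$ on this interval.
\item $\|\Vo(t+1)\|_\infty\le\beta\|\Vo(t)\|_\infty+C\|h(t)\|_\infty$.
\item If $\tau$ is large enough, then for all $x\in\R$ and $|p|\le\delta_\tau$,
\begin{equation}\label{slave}
h(t+\tau,x)^2\le\sigma\int_\R\frac{e^{-|y|/R}}{2R}\,g_p(t,x+y)^2\,dy,\qquad R:=\tau^{5/4},\quad\sigma:=C\tau^{-1/4}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By translation it suffices to work at the base point $(t,x)=(0,0)$. Write $\delta=\delta_\tau$ and $s=\varphi(0,0)$. For $|p|\le\delta$ we compare $U$ with an exact wave by setting $Z(t):=U(t)-W_{s+\omega(p)t,p}$. The estimate \eqref{weight} with $\rho=(1+|y|)^{-1}$ gives
\begin{equation}\label{Zlin}
|Z(t,y)|\le C_\tau(N(0)+|p|)(1+|y|),\qquad0\le t\le\tau.
\end{equation}

(i). Take $p=0$ in \eqref{Zlin}. Then $U(t)|_I\in\mathcal O$ if $\delta$ is small, and \eqref{fit} bounds $V(t,0)$ and $\varphi_x(t,0)$.

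(ii). Take $p=\varphi_x(0,0)$. Then $Z(0,0)=\Vo(0,0)$, and $|Z(0,y)|\le|\Vo(0,y)|+C(1+y^2)\|h(0)\|_\infty$ by \eqref{AB}. Hence $\|e^{-|y|}Z(0)\|_2\lesssim\|h(0)\|_\infty$ by \eqref{Vh}. By \eqref{fit} and \eqref{weight},
\[
|\Vo(1,c)-Z(1,c)|\lesssim\|Z(1)\|_{L^2(c+I)}\lesssim\|h(0)\|_\infty.
\]
Now apply (H3).

(iii). Let $G:=\|e^{-|y|/2R}g_p(0)\|_2$, and put
\[
\vartheta(y):=\varphi(0,y)-s-py,\qquad v:=U(0)-\Phi(\cdot+\varphi(0);p).
\]
The Cauchy-Schwarz inequality and \eqref{Vh} give, for $R\ge2$,
\begin{equation}\label{thetav}
\vartheta(y)^2\le|y|e^{|y|/R}G^2,\qquad\|e^{-|y|/2R}v\|_2\lesssim G,\qquad\|e^{-|y|/2}Z(0)\|_2\lesssim G.
\end{equation}
Let $\ml^s$ be the linearization about $\Ub(s+\cdot)$. By \eqref{Zlin}, $|Z_t-\ml^sZ|\le C_\tau\delta(1+|y|)|Z|$ on $[0,\tau]$. Duhamel's formula and \eqref{weight}, with the weights $e^{-|y|}$ and $e^{-|y|/2}$, yield
\[
\|Z(\tau)-e^{\ml^s\tau}Z(0)\|_{L^2(I)}\le C_\tau\delta G.
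\]

Let $\zeta$ be a cutoff with $\zeta=1$ on $[-R,R]$, $\zeta=0$ outside $[-2R,2R]$ and $|\zeta'|\le1/R$. Since $|\vartheta(y)|\le2\delta|y|$, we can write
\[
Z(0)=\Ub'(s+\cdot)\,\zeta\vartheta+\zeta v+r,\qquad|r|\lesssim\delta(1+|y|)|\vartheta|+\mathbf 1_{|y|>R}(|\vartheta|+|v|).
\]
By \eqref{thetav}, $\|(\zeta\vartheta)'\|_2+\|\zeta v\|_2\lesssim G$ and $\|e^{-|y|}r\|_2\lesssim(\delta+e^{-R/2})G$. Apply Lemma \ref{linear} to the first two terms and \eqref{weight} to $r$. If $a_1\partial_sW_{s,0}+a_2\partial_kW_{s,0}$ is the orthogonal projection of $Z(\tau)$ in $L^2(I)$ onto the span of these two functions, we find
\[
\|Z(\tau)-a_1\partial_sW_{s,0}-a_2\partial_kW_{s,0}\|_{L^2(I)}\le\big(C\tau^{-3/4}+Ce^{C\tau-R/2}+C_\tau\delta\big)G.
\]
Here $|a_1|+|a_2|\lesssim\|Z(\tau)\|_{L^2(I)}\le C_\tau\min\{\delta,G\}$. By Taylor's formula, the same bound therefore holds for $U(\tau)-W_{s+\omega(p)\tau+a_1,\,p+a_2}$. Take $\tau$ large and then $\delta$ small. Then \eqref{fit} gives $h(\tau,0)^2\lesssim\tau^{-3/2}G^2$, which is \eqref{slave}.
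\end{proof}

\subsection{A two-point estimate}
We compare $\varphi$ with a function $\psi$ in one of two situations.
\begin{enumerate}[(a).]
\item $J=[0,\infty)$, $\psi=\varphi$, and the function $\Omega$ below satisfies $\Omega(t,0)=0$.
\item $J=\R$, and $\psi$ is a classical solution of
\begin{equation}\label{vHJ}
\psi_t=\omega(\psi_x)+d_0\psi_{xx}.
\end{equation}
\end{enumerate}
The following lemma replaces the comparison principle. It applies on any time interval, after shifting the origin of time.

\begin{lemma}\label{two}
There is $\delta_*>0$ with the following property. Let $L>0$ and $0<\mu\le\delta_*$, and suppose that $N\le\delta_*$ and $g_0,|\varphi_t|,|\psi_x|,|\psi_t|\le\mu$ for $0\le t\le L$. Let $\Omega(t,z)$ be smooth on $[0,L]\times\R$, with
\[
|\Omega_z|\le\mu,\qquad|\Omega_t|+|\Omega_{zz}|\le\frac{\mu}{\sqrt{1+t}},\qquad\text{and}\qquad\Omega_t\ge\max\{d_0\Omega_{zz},4d_0\Omega_{zz}\}\ \text{ for }z\in J.
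\]
Fix a sign and set $\Xi(t,x,y):=\pm\big(\varphi(t,x)-\psi(t,y)\big)-\Omega(t,x-y)$. If $\Xi(0,x,y)\le\mu$ whenever $x-y\in J$, then
\[
\Xi(L,x,y)\le C\mu\log(2+L)\qquad\text{whenever }x-y\in J.
\]
\end{lemma}

\begin{proof}
We use only \eqref{eqphi}, \eqref{AB} and \eqref{slave}. Their form is unchanged under $\varphi\mapsto-\varphi$, so we take the plus sign. The function $\psi$ satisfies the same relations, with data $\tilde d,\tilde A,\tilde B,\tilde h$. In case (b) these are $d_0,0,0,0$. We take $\delta_*$ so small that $d_0/2\le d\le2d_0$ on $[-\delta_*,\delta_*]$.

\smallskip
{\bf Step 1: the equation for $\Xi$.}
Put $p=\Omega_z(t,x-y)$, so that $\Xi_x=\varphi_x-p$ and $\Xi_y=p-\psi_y$. Define
\[
P:=\Big(\int_p^{\varphi_x}d(k)\,dk+A,\ \int_{\psi_y}^p\tilde d(k)\,dk-\tilde A\Big),\qquad H^2:=h(t,x)^2+\tilde h(t,y)^2.
\]
With derivatives taken in $(x,y)$, we have
\[
\Xi_t=\omega(p+\Xi_x)-\omega(p-\Xi_y)+\operatorname{div}P+\big(d(p)+\tilde d(p)\big)\Omega_{zz}-\Omega_t+B-\tilde B.
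\]
Hence $|P|\lesssim\mu$ and, for a constant $C_1$ depending only on the wave,
\begin{align}
\Xi_t&\le\omega'(p)(\Xi_x+\Xi_y)+\operatorname{div}P+C_1\big(|\nabla\Xi|^2+H^2+\mu\mathbf 1_{x-y\notin J}\big),\label{Xi}\\
P\cdot\nabla\Xi&\ge\tfrac{d_0}4|\nabla\Xi|^2-C_1H^2.\label{coerc}
\end{align}
Fix $\tau$ so large that the constant in \eqref{slave} satisfies $32C_1\sigma\le\min\{d_0/8,\,2C_1\}$. For the rest of this proof, constants may depend on this $\tau$. Set
\[
\eta_0:=\frac1{16R},\qquad\eta:=\frac{\eta_0}\mu,\qquad\ell:=L+4R.
\]
Choose $\delta_*\le\delta_\tau$ so small that $\eta\ge\max\{1,8C_1/d_0\}$.

\smallskip
{\bf Step 2: an exponential integral.}
Fix $x_0,y_0$ with $x_0-y_0\in J$, and let
\[
\Lambda:=\exp\Big(\eta\,\Xi-2\eta_0\dist(x-y,J)-\frac{|x-x_0|+|y-y_0|}\ell\Big).
\]
Since $|\Xi_t|\le3\mu$, $|\Xi_x|,|\Xi_y|\le2\mu$ and $R\ge\tau$,
\begin{equation}\label{slow}
|\partial_t\log\Lambda|\le\frac{\log2}\tau,\qquad|\partial_x\log\Lambda|,\ |\partial_y\log\Lambda|\le\frac1{2R}.
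\end{equation}
In case (a) we have $|\Xi|\le2\mu|x-y|$. So in both cases the integral of $\Lambda$ over $\{x-y\notin J\}$ is at most $4\ell^2$ at all times. Define
\[
\mathcal I:=\iint\Lambda,\qquad\mathcal G:=\eta^2\iint\Lambda|\nabla\Xi|^2,\qquad\mathcal H:=\eta^2\iint\Lambda H^2.
\]
The assumption at $t=0$ gives $\mathcal I(0)\lesssim\ell^2$. By \eqref{slow}, $\Lambda$ decays exponentially in space on all of $[0,L]$.

Insert \eqref{Xi} into $\mathcal I'=\eta\iint\Lambda\,\Xi_t$, and use
\[
\nabla\Lambda=\eta\Lambda\nabla\Xi+O\big(\ell^{-1}+\mathbf 1_{x-y\notin J}\big)\Lambda.
\]
As $p$ depends only on $t$ and $x-y$, we have $\iint\omega'(p)(\Lambda_x+\Lambda_y)=0$. The drift term therefore contributes $O(\mathcal I/\ell+\ell^2)$. Since $\eta|P|\lesssim1$, the divergence term contributes $-\eta^2\iint\Lambda P\cdot\nabla\Xi+O(\mathcal I/\ell+\ell^2)$. By \eqref{coerc} and the lower bound on $\eta$,
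\begin{equation}\label{Iprime}
\mathcal I'\le-\tfrac{d_0}8\mathcal G+2C_1\mathcal H+C\mathcal I/\ell+C\ell^2.
\end{equation}

{\bf Step 3: absorbing the defect.}
For $t+\tau\le L$, apply \eqref{slave} to $h(t+\tau,x)$ with $p=\Omega_z(t,x-y)$. For every $x'$, the bound on $\Omega_{zz}$ and \eqref{slow} give
\begin{gather*}
g_p(t,x')^2\le2\,\Xi_x(t,x',y)^2+h(t,x')^2+\frac{2\mu^2|x-x'|^2}{1+t},\\
\Lambda(t+\tau,x,y)\le2e^{|x-x'|/2R}\Lambda(t,x',y).
\end{gather*}
Integrate first in $x$ and then in $(x',y)$, and treat $\tilde h(t+\tau,y)$ in the same way. This yields
\[
\mathcal H(t+\tau)\le8\sigma\big(\mathcal G(t)+\mathcal H(t)\big)+\frac C{1+t}\,\mathcal I(t).
\]
If we set $\mathcal H=0$ after time $L$, this holds for all $t\in[0,L]$. By \eqref{Iprime} and the choice of $\sigma$,
\[
\mathcal J(t):=\mathcal I(t)+4C_1\int_t^{t+\tau}\mathcal H\qquad\text{satisfies}\qquad\mathcal J'\le\frac C{1+t}\,\mathcal J+C\ell^2.
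\]
Moreover $\mathcal J(0)\lesssim\ell^2$, by \eqref{slow} and $\mathcal H\le2\eta_0^2\mathcal I$. Gronwall's inequality gives $\mathcal I(L)\le C\ell^C$. Using \eqref{slow} once more,
\[
e^{\eta\Xi(L,x_0,y_0)}=\Lambda(L,x_0,y_0)\lesssim\mathcal I(L)\le C\ell^C.
\]
Taking logarithms completes the proof.
\end{proof}

Let $\mm(t,\cdot)$ be the least concave function on $[0,\infty)$ such that $|\varphi(t,x)-\varphi(t,y)|\le\mm(t,|x-y|)$ for all $x,y$. Let $\mathsf P_t$ be the Dirichlet heat semigroup of $d_0\partial_z^2$ on the half-line, defined by odd extension.

\begin{cor}\label{modulus}
If $N$ is small enough on $[t_0,t_1]$, with a threshold independent of the interval, then
\[
\mm(t_1)\le\mathsf P_{t_1-t_0}\mm(t_0)+C\log(2+t_1-t_0)\sup_{[t_0,t_1]}\nu.
\]
\end{cor}

\begin{proof}
The function $\mm(t_0)$ vanishes at $0$ and is $\nu(t_0)$-Lipschitz. The second derivative of its odd extension is an odd measure, nonpositive on $(0,\infty)$, and the heat flow preserves this property. Hence $\mathsf P_t\mm(t_0)$ is concave in $z\ge0$ and nonincreasing in $t$ there. Also $|\mathsf P_1\mm(t_0)-\mm(t_0)|\lesssim\nu(t_0)$. Apply case (a) of Lemma \ref{two}, with both signs, to $\Omega(t)=\mathsf P_{1+t}\mm(t_0)$ and $\mu=C\sup_{[t_0,t_1]}\nu$.
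\end{proof}

\subsection{Proof of Theorem \ref{general}}
Since $|U_0(x+y)-\Ub(x+\varphi_0(x)+y)|\lesssim E_0$ for $y\in I$, the phase is defined at $t=0$. By \eqref{fit} we can choose the lift so that
\[
\|\varphi(0)-\varphi_0\|_\infty+N(0)\lesssim E_0.
\]

\subsubsection{Part (i) and the corollary}
The main step is an a priori estimate.

\smallskip
{\bf Claim.} {\it There are $\delta,M_1>0$ such that $N\le\delta$ on $[0,t_*]$ implies $N(t_*)\le M_1E(t_*)$.}
\smallskip

Suppose that the claim holds and that $N\le\delta$ on $[0,t_*]$. Then $N(t_*)\le2M_1E_0$. If $\varepsilon_0$ is small, Lemma \ref{local}(i) gives $N\le\delta$ on $[0,t_*+1]$. By induction the phase is defined for all times and $N(t)\le M_1E(t)$. As $|\varphi_t|\lesssim N$, this proves (i).

To prove the claim, set
\[
m:=\Theta(\sqrt{1+t_*})\ge E_0,\qquad\mathcal X:=\sup_{0\le t\le t_*}\sqrt{1+t}\,\nu(t).
\]
Let $z\ge1$ and $\tau\ge2$ be constants to be chosen, and let $\delta\le\delta_\tau$ be below the threshold of Corollary \ref{modulus}. On $[0,2\tau]\cap[0,t_*]$ we have $\nu\le C_\tau m$ by Lemma \ref{local}(i).

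Let $2\tau\le t\le t_*$, and choose $i_0$ with $2^{-i_0}t\in[1,2)$. Let $t_0<t_1<\dots$ be the partition of $[0,t]$ by the points $0$, $t$, $2^{-i}t$ and $t-2^{-i}t$, where $1\le i\le i_0$. Since $\mathsf P$ preserves order, iterating Corollary \ref{modulus} gives
\begin{equation}\label{sum}
\mm(t)\le\mathsf P_t\mm(0)+C\sum_j\Big(\log(2+t_j-t_{j-1})\sup_{[t_{j-1},t_j]}\nu\Big)\,\mathsf P_{t-t_j}1.
\end{equation}
We evaluate this at $z$, using that $\mathsf P_s1(z)\lesssim\min\{1,z/\sqrt s\}$ and that $\mathsf P_s$ fixes linear functions.
\begin{itemize}
\item We have $\mm(0,r)\lesssim m(1+r/\sqrt{1+t_*})$ for all $r\ge0$. So the first term is at most $Cmz/\sqrt t$.
\item The terms with $t_j\le\tau$ contribute at most $C_\tau mz/\sqrt t$.
\item If $\tau<t_j\le t/2$, then $t_{j-1}=t_j/2$. These terms contribute at most
\[
\frac{C\mathcal Xz}{\sqrt t}\sum_{\tau<t_j\le t/2}\frac{\log(2+t_j)}{\sqrt{t_j}}\lesssim\frac{\tau^{-1/4}\mathcal Xz}{\sqrt t}.
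\]
\item On $[t/2,t]$ we have $\nu\lesssim\mathcal X/\sqrt t$. The last interval has length less than $2$, and the others are $[t-2s,t-s]$ with $s=2^{-i}t\ge1$. Since $\min\{1,r\}\le\sqrt r$, these terms contribute at most
\[
\frac{C\mathcal X}{\sqrt t}\Big(1+\sqrt z\sum_s\frac{\log(2+s)}{s^{1/4}}\Big)\lesssim\frac{\mathcal X\sqrt z}{\sqrt t}.
\]
\end{itemize}
Next, $\|\varphi_x\|_\infty\le\mm(t,z)/z+z\|\varphi_{xx}\|_\infty$. By \eqref{AB} and \eqref{slave} with $p=0$,
\[
\|\varphi_{xx}(t)\|_\infty\lesssim\|h(t)\|_\infty\lesssim\tau^{-1/8}\nu(t-\tau)\lesssim\tau^{-1/8}\mathcal X/\sqrt t.
\]
Collecting these bounds, we obtain
\[
\mathcal X\le C_\tau m+C\big(\tau^{-1/4}+z^{-1/2}+z\tau^{-1/8}\big)\mathcal X,
\]
where $C$ is independent of $z$ and $\tau$. Choose first $z$ and then $\tau$ large. Then $\mathcal X\lesssim m$. Finally, Lemma \ref{local}(i) and (ii) give
\begin{equation}\label{damp}
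\|\Vo(t_*)\|_\infty\lesssim\beta^{t_*}E_0+\sum_{1\le j\le t_*}\beta^j\|h(t_*-j)\|_\infty.
\end{equation}
Hence $N(t_*)\lesssim\|\Vo(t_*)\|_\infty+\nu(t_*)\lesssim m/\sqrt{1+t_*}=E(t_*)$, and the claim is proved.

To prove Corollary \ref{basin}, recall that $N(t)\simeq\Delta(U(t))$. If $\Delta(U_0)$ is small, take the phase of $U_0$ as $\varphi_0$. Then $E_0\lesssim\Delta(U_0)$, and (i) gives the first assertion. The limit $\kappa$ exists by subadditivity, and $E(t)\to\kappa$, which gives the upper bound. For the lower bound, $\varphi(t)-\varphi_0$ is bounded for each $t$, so $\kappa\le\|\varphi_x(t)\|_\infty$.

\subsubsection{Part (ii)}
Write \eqref{eqphi} as
\begin{equation}\label{heat}
\varphi_t=\omega'(0)\varphi_x+d_0\varphi_{xx}+A_x+\mathcal N,\qquad|\mathcal N|\lesssim g_0^2,\quad|\mathcal N_x|\lesssim g_0h.
\end{equation}
Let $\mathsf S(t)$ be the semigroup of $\omega'(0)\partial_x+d_0\partial_x^2$, let $D_yg:=g(\cdot+y)-g$, and let $q\in\{2,\infty\}$. The heat kernel bounds and \eqref{AB} give
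\[
\|D_y\mathsf S(r)g\|_q\lesssim|y|r^{-1/2}\|g\|_q,\qquad\|D_y\mathsf S(r)A_{xx}\|_q\lesssim\min\{1,r^{-1},|y|r^{-3/2}\}\|h\|_q.
\]
Let $0<L\le t$ and $\mu=\sup_{[t-L,t]}\nu$. Duhamel's formula for $\varphi_x$ on $[t-L,t]$ yields
\[
\|D_y\varphi_x(t)\|_q\lesssim\frac{|y|}{\sqrt L}\|\varphi_x(t-L)\|_q+\big(\log(2+|y|)+|y|\mu\sqrt L\big)\sup_{[t-L,t]}\|h\|_q.
\]
Now use \eqref{slave} with $p=\varphi_x(t,x)$ and Minkowski's inequality to get
\[
\|h(t+\tau)\|_q\lesssim\tau^{-1/8}\Big(\frac R{\sqrt L}\|\varphi_x(t-L)\|_q+\big(\log R+R\mu\sqrt L\big)\sup_{[t-L,t]}\|h\|_q\Big).
\]
Since $\tau^{-1/8}\log R\to0$, we can fix $\tau$ and then $c_1>0$ so that, for small $\varepsilon_0$,
\begin{equation}\label{second}
\|h(t+\tau)\|_q\le\frac C{\sqrt L}\|\varphi_x(t-L)\|_q+\frac1{16}\sup_{[t-L,t]}\|h\|_q\qquad\text{if }\mu^2L\le c_1.
\end{equation}

Fix $t_*$ and let $m=\Theta(\sqrt{1+t_*})$. By (i), $\nu(t)\lesssim m/\sqrt{1+t}$ on $[0,t_*]$. For $\tau\le t\le t_*-\tau$ we may therefore apply \eqref{second} with $q=\infty$ and $L=c_2t/(1+m)^2$, where $c_2\le\frac12$ is a small constant. Note that $1+t+\tau\le4(1+t/2)$. Thus $\mathcal X_\infty:=\sup_{t\le t_*}(1+t)\|h(t)\|_\infty$ satisfies
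\[
\mathcal X_\infty\le Cm(1+m)+\tfrac14\mathcal X_\infty.
\]
So $\mathcal X_\infty\lesssim m(1+m)$, and (ii) follows from \eqref{AB} and \eqref{damp}.

\subsubsection{Parts (iii) and (iv)}
Apply case (b) of Lemma \ref{two} with $\psi=0$ and constant $\Omega$, starting at time $2^j-1$. For $2^j-1\le t\le2^{j+1}-1$ this gives
\[
\|\varphi(t)\|_\infty\le\|\varphi(2^j-1)\|_\infty+C(1+j)E(2^j-1).
\]
Since $E(2^j-1)\le2^{-j/2}(\|V_0\|_\infty+2\|\varphi_0\|_\infty)$, summing over $j\ge0$ proves (iii).

For (iv), let $\psi$ solve \eqref{vHJ} with $\psi(0)=\varphi(0)$. The maximum principle gives $|\psi_x|+|\psi_t|\lesssim E_0$. Choose $\mu_0\simeq E_0$ with $\mu_0\ge2\|\varphi_x(0)\|_\infty$, and set
\[
\Omega(t,z):=\mu_0\sqrt{z^2+8d_0(1+t)},\qquad\text{so that}\quad\Omega_t\ge4d_0\Omega_{zz}\ge0.
\]
Case (b) of Lemma \ref{two}, with $\mu=CE_0$ and $x=y$, gives $\|\varphi(t)-\psi(t)\|_\infty\lesssim E_0\sqrt{1+t}$.

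It remains to compare $\psi$ with $\varphi^*$, which is the classical vanishing viscosity estimate \cite{CL}. By $L^\infty$-contraction we may assume $\varphi^*(0)=\varphi(0)$, at the cost of $CE_0$. Since $\Omega_t\ge d_0\Omega_{zz}$, the function $\inf_y\{\varphi^*(t,y)+\Omega(t,x-y)\}$ is a viscosity supersolution of \eqref{vHJ}, and $\sup_y\{\varphi^*(t,y)-\Omega(t,x-y)\}$ is a subsolution. They enclose $\psi$ at $t=0$, hence at all times. Thus $|\psi-\varphi^*|\le\Omega(t,0)$, and (iv) follows.

\subsubsection{Part (v)}
Here $\nu(t)\lesssim E_0(1+t)^{-1/2}$ and $\|\varphi(t)\|_\infty\lesssim E_0$, by (i) and (iii). From \eqref{weight}, \eqref{fit} and the Lipschitz continuity of $S$ on $L^1(I)$,
\begin{equation}\label{short}
\|\varphi(t)\|_2+\|g_0(t)\|_2\le Ce^{Ct}\|V_0\|_2,\qquad\|\varphi(0)\|_1\lesssim\|V_0\|_1.
\end{equation}
Multiplying \eqref{heat} by $\varphi$ gives $\frac d{dt}\|\varphi\|_2^2\le-d_0\|\varphi_x\|_2^2+C\|h\|_2^2$. By \eqref{slave} with $p=0$, we have $\|h(t+\tau)\|_2^2\le\sigma\|g_0(t)\|_2^2$. Fix $\tau$ with $\sigma$ small and integrate both inequalities in time. With \eqref{short} this yields
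\begin{equation}\label{energy}
\int_0^\infty\|g_0(t)\|_2^2\,dt\lesssim\|V_0\|_2^2\le E_0E_1.
\end{equation}

Fix $t_*$, and let $\mathcal Y_0,\mathcal Y_1,\mathcal Y_2$ be the suprema over $[0,t_*]$ of
\[
(1+t)^{1/4}\|\varphi\|_2,\qquad(1+t)^{3/4}\|\varphi_x\|_2,\qquad(1+t)^{5/4}\|h\|_2.
\]
As $E_0$ is small, \eqref{second} applies with $q=2$ and $L=t/2$. Since $4^{5/4}<8$, it gives $\mathcal Y_2\lesssim E_1+\mathcal Y_1$. Interpolation and \eqref{AB} give $\mathcal Y_1^2\lesssim\mathcal Y_0\mathcal Y_2$. Hence $\mathcal Y_1+\mathcal Y_2\lesssim E_1+\mathcal Y_0$. For $1\le t\le t_*$, Duhamel's formula for \eqref{heat} and \eqref{energy} give
\begin{align*}
\|\varphi(t)\|_2&\lesssim t^{-1/4}\Big(\|\varphi(0)\|_1+\int_0^{t/2}\|g_0\|_2^2\,ds\Big)+\int_0^t\frac{\|h(s)\|_2}{\sqrt{t-s}}\,ds+\int_{t/2}^t\nu\,\|g_0\|_2\,ds\\
&\lesssim t^{-1/4}\Big(E_1+(t^{-1/4}+E_0)\,\mathcal Y_0\Big).
\end{align*}
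Use this beyond a large fixed time, and \eqref{short} before it. We obtain $\mathcal Y_0\le CE_1+\frac12\mathcal Y_0$, so all three suprema are at most $CE_1$. Part (v) now follows from \eqref{eqphi}, \eqref{AB} and \eqref{Vh}. This completes the proof of Theorem \ref{general}.\qed

\section{An example: periodic waves in the FitzHugh-Nagumo equation}\label{Sex}

Theorem \ref{main} and Corollary \ref{basin} follow from Theorem \ref{general} and the next proposition. Its second case answers the question in \cite[Remark 1.1]{AdR2}, since a symmetric diffusion matrix can be diagonalized.

\begin{prop}
A diffusively spectrally stable wave of \eqref{FHN} satisfies (H1)--(H3). The same is true for \eqref{RD} if $D$ is positive definite.
\end{prop}

\begin{proof}
We first treat \eqref{FHN}.

(H1). Since $c\ne0$, the operator $\ml_0$ has domain $H^2_{per}\times H^1_{per}$ and compact resolvent. Its zero eigenvalue is simple. The implicit function theorem therefore solves
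\[
(1+k)^2D\Phi_{yy}-\big(c(1+k)+\omega\big)\Phi_y+F(\Phi)=0
\]
for $(\Phi,\omega)$ as smooth functions of $k$; cf.\ \cite{AdR1,DSSS}. Zero remains a simple eigenvalue of the linearization. Let $\Psi$ be the adjoint eigenfunction with $\langle\Psi\cdot\Phi_y\rangle=1$. Both profiles solve regular ordinary differential equations, so they are smooth. Translating both by $s(k)$, where $s'=-\langle\Psi\cdot\Phi_k\rangle$ and $s(0)=0$, gives the remaining normalization.

(H2). The statements on the critical eigenvalue follow from Definition \ref{def} and analytic perturbation theory. For the waves of \cite{LWWY} the decay estimate is Proposition 3.6 there. We give a short general proof.

By Duhamel's formula, the first component of $e^{\ml_\xi t}$ maps $L^2_{per}$ to $H^1_{per}$ with norm $O(t^{-1/2})$ for $t\le1$. Inserting this into the equation for the second component shows that $e^{\ml_\xi}$ is the sum of a compact operator and an operator of norm $e^{-\epsilon\gamma}$. Its spectrum outside the disc of radius $e^{-\epsilon\gamma}$ thus consists of isolated eigenvalues $e^\lambda$ with $\lambda\in\sigma(\ml_\xi)$. The same holds for the restriction of $e^{\ml_0}$ to $\ker\Pi(0)$. By Definition \ref{def}, the operators $e^{\ml_\xi}$, $\xi\ne0$, and $e^{\ml_0}(1-\Pi(0))$ have spectral radius less than one. So each has a power of norm less than $\frac12$. The Dyson series shows that $e^{\ml_\xi}$ is norm continuous in $\xi$, so these bounds persist for nearby $\xi$. Taking $\xi_1$ small and using compactness gives the uniform estimate.

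(H3). Let $Z=(\tilde u,\tilde w)^t$. Duhamel's formula for the heat equation and \eqref{weight} give
\[
|\tilde u(t,x+ct)|\lesssim t^{-1/4}\|e^{-|\cdot-x|}Z(0)\|_2,\qquad0<t\le1.
\]
Integrating the second equation along characteristics gives
\[
\tilde w(1,x+c)=e^{-\epsilon\gamma}\tilde w(0,x)+\epsilon\int_0^1e^{-\epsilon\gamma(1-t)}\tilde u(t,x+ct)\,dt.
\]
Hence (H3) holds with $\beta=e^{-\epsilon\gamma}$.

If $D$ is positive definite, every component behaves like $u$. Then $e^{\ml_\xi}$ is compact, and the same arguments apply with any $\beta\in(0,1)$.
\end{proof}

\begin{remark}
The proof is unchanged if a constant is added to the second equation of \eqref{FHN}. It therefore also covers the oscillatory regime, where diffusively spectrally stable waves are provided by \cite{ACdS2}.
\end{remark}

\begin{remark}\label{recover}
The estimates of \cite[Theorem 1.2]{LWWY} follow from Theorem \ref{main}(v). A cutoff in $t\in[0,1]$ arranges $\varphi(0)=0$. The change of variables $x\mapsto x-\varphi(t,x)$ gives
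\[
\|U(t,\cdot-\varphi)-\Ub\|_2\lesssim\|V\|_2+\|\varphi_x\|_\infty\|\varphi\|_2\lesssim E_1(1+t)^{-3/4}.
\]
Suppose that $V_0\in H^5\times H^4$ is also small in $H^4$. The damping estimate \cite[Proposition 3.13]{LWWY} states that, as long as the left side is small,
\[
\|U(t)-\Ub\|_{H^4}^2\lesssim e^{-\epsilon\gamma t}\|V_0\|_{H^4}^2+\int_0^te^{-\epsilon\gamma(t-s)}\|U(s)-\Ub\|_2^2\,ds.
\]
For small $E_1$ this carries the rate $(1+t)^{-1/4}$ over to $H^4$.
\end{remark}

\appendix
\section{Construction of the phase $\varphi$}\label{App}

\begin{proof}[Proof of Proposition \ref{phase}]
{\bf Step 1: the map $(S,K)$.}
Let $\chi$ be the convolution of an even smooth function of integral one, supported in $[-1,1]$, with two copies of $T^{-1}\mathbf 1_{[-T/2,T/2]}$. Then $\hat\chi$ has double zeros at the nonzero multiples of $2\pi/T$; these are the Strang-Fix conditions of spline approximation. For small $k$, the kernel $\chi_k(y):=(1+k)\chi((1+k)y)$ is supported in the interior of $I$. For every smooth $g$ of period $T/(1+k)$,
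\begin{equation}\label{avg}
\chi_k*g=\langle g\rangle,\qquad\chi_k*(yg)=\langle g\rangle\,y.
\end{equation}
Set $\vartheta_{s,k}[Z]:=\chi_k*(Y_{s,k}\cdot Z)$. Since $\partial_sW=\Phi_y$ and $\partial_kW=y\Phi_y+\Phi_k$, (H1) and \eqref{avg} give
\begin{equation}\label{dual}
\vartheta_{s,k}[\partial_sW_{s,k}]=1,\qquad\vartheta_{s,k}[\partial_kW_{s,k}]=y.
\end{equation}
We determine $(s,k)=(S(U),K(U))$ by requiring that $\vartheta_{s,k}[U-W_{s,k}]$ and its first derivative vanish at $y=0$. These two equations are smooth in $(U,s,k)\in L^1(I)\times\R^2$. By \eqref{dual}, their Jacobian in $(s,k)$ at $U=W_{s,k}$ is minus the identity. Since $s\mapsto W_{s,0}$ embeds $\R/T\Z$ in $L^1(I)$, the implicit function theorem gives a smooth Lipschitz map $(S,K)$ on a neighborhood $\mathcal O$ of this circle. It is exact on waves, and its derivative at $W_{s,k}$ is
\begin{equation}\label{DS}
Z\longmapsto\big(\vartheta_{s,k}[Z](0),\ \vartheta_{s,k}[Z]'(0)\big).
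\end{equation}

{\bf Step 2: a linear conservation law.}
Let $W$ and $Y$ be the time-dependent functions in (H1), and let $Z$ solve the linearization of \eqref{RD} about $W$. Then
\begin{equation}\label{cons}
(Y\cdot Z)_t=\partial_y\,j[Z],\qquad j[Z]:=Y\cdot DZ_y-Y_y\cdot DZ-cY\cdot Z.
\end{equation}
Hence $\partial_t\vartheta[Z]=\partial_y\mathcal F[Z]$, where $\mathcal F[Z]=\mathcal F_{s,k}[Z]:=\chi_k*j[Z]$. We have $j[yZ]=y\,j[Z]+Y\cdot DZ$, so \eqref{avg} gives
\[
\mathcal F[\partial_sW]=b(k),\qquad\mathcal F[\partial_kW]=b(k)y+d(k),
\]
with
\[
b(k):=\langle j[\Phi_y]\rangle,\qquad d(k):=\langle\Psi\cdot D\Phi_y+j[\Phi_k]\rangle.
\]
Here all profiles are evaluated at $s+(1+k)y$, and the means do not depend on $s$. The particular solution $Z=\partial_kW+t\omega'(k)\partial_sW$ has $\vartheta[Z]=y+t\omega'(k)$. Therefore $b=\omega'$.

For $k=s=0$, insert $Z=e^{\lambda_c(\xi)t+i\xi y}Q_\xi$ into \eqref{cons}, cancel the exponential and take means. By \eqref{Q},
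\[
\lambda_c(\xi)=i\xi\,\big\langle j[Q_\xi]+i\xi\,\Psi\cdot DQ_\xi\big\rangle=i\omega'(0)\xi-d(0)\xi^2+O(\xi^3).
\]
Thus $d_0\ge\theta>0$ by (H2).

\smallskip
{\bf Step 3: the nonlinear equation.}
Define
\[
A(t,x):=\mathcal F_{S,K}\big[U(t,x+\cdot)-W_{S,K}\big](0),
\]
where the derivative in $j$ is moved onto $\chi_KY_{S,K}$. Then define $B$ by \eqref{eqphi}.

The equations for $(S,K)$ and the formula for $A$ involve $U$ only through integrals against smooth test functions supported in the interior of $I$. Derivatives in $x$ fall on these test functions. A derivative in $t$ produces, by \eqref{RD}, integrals of the same kind of $U$ and $F(U)$. This proves the asserted regularity. By implicit differentiation, it also shows that each of
\[
\varphi_x-K,\qquad\partial_x^{j+2}\varphi,\qquad\partial_x^jA,\qquad\partial_x^jB
\]
is a smooth function of $(U,F(U))(t,x+\cdot)\in L^1(I)\times L^1(I)$. By compactness of the circle, after shrinking $\mathcal O$, these functions have bounded first and second derivatives for $j\le3$. They vanish on exact waves, for which $\varphi=s+kx+\omega(k)t$ and $A=0$. Comparing $U(t,x+\cdot)$ with $W=W_{S,K}$ gives the first estimate in \eqref{AB}.

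For the second estimate, note that
\[
\|F(U)-F(W)-F'(W)(U-W)\|_{L^1(I)}\lesssim h^2.
\]
By Taylor's formula it suffices to show that the first variation of $B$ vanishes identically at every exact wave. By density we may take the variation in a direction $Z$ which solves the linearized equation with smooth compactly supported data. Write $\vartheta=\vartheta[Z]$. By \eqref{DS}, the variations of $\varphi$ and $K$ are $\vartheta$ and $\vartheta_x$. By Step 2, the variation of $A$ is $\mathcal F[Z]-\omega'(k)\vartheta-d(k)\vartheta_x$. The variation of $B$ is therefore
\[
\vartheta_t-\omega'(k)\vartheta_x-d(k)\vartheta_{xx}-\partial_x\big(\mathcal F[Z]-\omega'(k)\vartheta-d(k)\vartheta_x\big)=\vartheta_t-\partial_x\mathcal F[Z]=0.
\]
The variations of $\partial_x^jB$ are $x$-derivatives of this expression, so they vanish as well.
\end{proof}

\end{document}
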